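\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{restated}{Theorem~\ref{thmMain}}
\newtheorem*{question}{Question}

\newcommand{\av}{\mathrm{Av}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}

\title{\textbf{Permutations avoiding 1324 \\ and words on three letters}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bevan proved that the class of permutations avoiding $1324$ has growth rate greater than $9.81$.
We give a short proof, which can be checked by hand and shows that the growth rate is greater than $10$.
We label the rows and columns of a grid with words on three letters, and then fill in a $1324$-avoider from which the words can be read back.
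The number of permutations obtained is an explicit product of binomial coefficients.
\end{abstract}

\section{Introduction}

We regard a permutation $\sigma$ as the set of points $(i,\sigma_i)$ in the plane.
It \emph{avoids} a pattern $\pi$ if no subset of its points is ordered in the same way as $\pi$.
Write $\av(\pi)$ for the class of such permutations and $S_n(\pi)$ for the number that have length $n$.
By results of Arratia~\cite{Arratia} and Marcus \& Tardos~\cite{MT}, the \emph{growth rate}
\[
\gr(\av(\pi)) \;=\; \lim_{n\to\infty} S_n(\pi)^{1/n}
\]
exists and is finite.

Among patterns of length four, only $1324$ and its reverse have a growth rate that is still unknown.
Conway, Guttmann \& Zinn-Justin~\cite{CGZ} estimate it to be $11.600\pm0.003$, and a recent preprint of Brignall~\cite{Brignall} gives an upper bound of $13.167248$.

In the other direction, B\'ona's bound of $9$~\cite{Bona2005} was raised to $9.47$ by Albert, Elder, Rechnitzer, Westcott \& Zabrocki~\cite{AERWZ}, and then to $9.81$ by Bevan~\cite{Bevan}.
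Bevan's proof uses four concentration results, one of them drawn from a limit law for {\L}ukasiewicz paths, and a computation over more than 1.6 million cases.
The simplest proof of his theorem that we know of is the proof of the bound $81/8$ by Bevan, Brignall, Elvey Price \& Pantone~\cite{BBEP}.
That argument rests on the exact enumeration of two-cell gridded permutations called \emph{dominoes}, obtained by solving a functional equation with a catalytic variable, and on a further result about balanced dominoes.
Refinements of it give $10.271$~\cite{BBEP} and, in a preprint of Norton~\cite{Norton}, $10.412263$.
B\'ona~\cite{Bona2026} has recently given an elementary construction, which reaches $9.345$.

Our aim is a simple proof of Bevan's theorem rather than a new record.
The only enumerative input is the classical formula for the number of plane forests.

\medskip
\noindent\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}{%
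\begin{thm}\label{thmMain}
$\gr(\av(1324)) \geqslant (27/2)^{8/9} > 10$. In particular, $\gr(\av(1324))>9.81$.
\end{thm}}}
\medskip

As in~\cite{Bevan,BBEP}, our permutations consist of red and blue cells that alternate down a staircase, with each cell interleaved with its two neighbours.
Bevan observed that no $1324$ arises if red points are kept out of the skew components of the blue cells, and this alone gives $9.40$.
Left-to-right minima may be exempted from the rule.
Such an exemption was used in one direction in~\cite{BBEP}, and in both directions in~\cite{Norton}.
The difficulty is that the number of interleavings then depends on the shapes of the cells.

We remove this difficulty by reversing the order of the choices: \emph{the interleavings are chosen first, and the red cells are built to fit them}.
An interleaving is then just a word on three letters, and these words are easy to count.
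A negligible amount of padding ensures that a suitable red cell always exists.
Two further ingredients are borrowed.
The construction of a $132$-avoider from its left-to-right minima is due to Simion \& Schmidt~\cite{SS}.
The use of two words, one read by position and the other by value, comes from B\'ona's work on upper bounds~\cite{Bona2014}, which builds on the colouring of Claesson, Jel\'inek \& Steingr\'imsson~\cite{CJS}.

Section~\ref{secTiles} presents the construction, in which permutations are assembled from objects that we call tiles.
In Section~\ref{secCount} we count the tiles and deduce Theorem~\ref{thmMain}.

\section{Permutations assembled from tiles}\label{secTiles}

A \emph{left-to-right minimum} is a point with no point to its south-west.
The \emph{skew sum} of a sequence of permutations is formed by placing each one entirely to the south-east of its predecessor.
Every permutation is uniquely a skew sum of \emph{components} that cannot be split further in this way.
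Two points forming an increasing pair always lie in the same component.
The patterns $132$ and $213$ each have just one component, so a skew sum avoids either of them whenever all its summands do.

Fix positive integers $a,b,c,d$ with $d\leqslant c$, and let $\ell=a+b+c$.
Suppose that $\beta$ is a permutation of length $c$ whose components have sizes $c_1,\ldots,c_d$ from left to right, and hence also from top to bottom.
Given a word consisting of $a$ letters $\A$, $b$ letters $\B$ and $c$ letters $\C$, divide its $\C$s, in order, into \emph{groups} of sizes $c_1,\ldots,c_d$.
Call the word \emph{admissible} for $\beta$ if no $\B$ occurs between two $\C$s of the same group.
For example, if $\beta=231$ then the groups have sizes $2$ and $1$, so $\C\A\C\B\C$ is admissible and $\C\B\C\A\C$ is not.

A \emph{tile} is a triple $(\beta,x,y)$ in which $\beta$ is a $213$-avoider of length $c$ with $d$ components, and $x$ and $y$ are admissible words for $\beta$.
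Let $T=T(a,b,c,d)$ be the number of tiles.

The words $x$ and $y$ will label columns and rows respectively.
Throughout, columns are labelled from left to right and rows from top to bottom.
The letter $\C$ will mark blue points, $\A$ the left-to-right minima of red cells, and $\B$ the other red points.

We begin with the red cells.
The exchange argument in the next proof is of the kind used by B\'ona in~\cite{Bona1997}.

\begin{prop}\label{propRed}
Let each of the words $u_1,\ldots,u_k$ and $v_1,\ldots,v_k$ consist of $a$ letters $\A$ and $b$ letters $\B$.
Label the columns and rows of a square grid with
\[
\A^{a+1}u_1\cdots u_k \qquad\text{and}\qquad v_1\cdots v_k\,\A^{a+1}
\]
respectively.
Then the grid contains a $132$-avoiding permutation whose left-to-right minima occupy precisely the columns and rows labelled $\A$.
\end{prop}

\begin{proof}
Call a permutation in the grid \emph{good} if each point has the same label on its row as on its column, the $\A$-points form a decreasing sequence, and every $\B$-point has an $\A$-point to its south-west.
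The left-to-right minima of a good permutation are exactly its $\A$-points.
Indeed, a point south-west of an $\A$-point would be an $\A$-point or have one to its own south-west, and the $\A$-points are decreasing.

A good permutation exists.
Fill the $\A$-columns and $\A$-rows with one decreasing sequence, and the $\B$-columns and $\B$-rows with another.
A $\B$-point whose column belongs to $u_i$ then has its row in $v_i$.
There are $ia+1$ $\A$-columns before $u_i$, but only $ia$ $\A$-rows in $v_1\cdots v_i$.
So the $(ia+1)$th $\A$-point lies to the south-west of this $\B$-point.

Now take the lexicographically least good permutation, and suppose that points $P,Q,R$, from left to right, form a $132$ in it.
Neither $Q$ nor $R$ is a left-to-right minimum, so both are $\B$-points.
Exchange their values.
Both new points are north-east of $P$, which is an $\A$-point or has one to its south-west.
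So the new permutation is good and lexicographically smaller, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
  \foreach \j in {0,1,2,3} {
    \draw[fill=red!15] (\j,-\j) rectangle ++(1,-1);
    \node at (\j+0.5,-\j-0.5) {$\rho_{\j}$};
    \node at (\j+0.5,0.25) {$X_{\j}$};
  }
  \foreach \j in {1,2,3} {
    \draw[fill=blue!15] (\j,-\j) rectangle ++(1,1);
    \node at (\j+0.5,-\j+0.5) {$\beta_{\j}$};
  }
  \foreach \j in {1,2,3,4} {\node at (-0.3,-\j+0.5) {$Y_{\j}$};}
  \draw (0,0) rectangle (4,-4);
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=0.4]
  \draw[fill=red!15] (0.5,4.5) rectangle (4.5,11.5);
  \draw[fill=blue!15] (4.5,4.5) rectangle (11.5,11.5);
  \draw[fill=red!15] (4.5,0.5) rectangle (11.5,4.5);
  \draw (0.5,0.5) rectangle (11.5,11.5);
  \foreach \s [count=\i] in {A,A,A,B,A,A,C,A,C,B,C}
    {\node at (\i,12.1) {\scriptsize\textsf{\s}};}
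  \foreach \s [count=\i] in {B,C,C,A,C,A,A,A,B,A,A}
    {\node at (-0.1,12-\i) {\scriptsize\textsf{\s}};}
  \foreach \x/\y in {1/8,2/6,3/5,5/4,6/2,8/1}
    {\draw[red!60!black,thick,fill=white] (\x,\y) circle (0.22);}
  \foreach \x/\y in {4/11,10/3} {\fill[red!60!black] (\x,\y) circle (0.25);}
  \foreach \x/\y in {7/9,9/10,11/7} {\fill[blue!60!black] (\x,\y) circle (0.25);}
\end{tikzpicture}
\caption{The layout for $k=3$, and the permutation built from the single tile $(231,\C\A\C\B\C,\B\C\C\A\C)$ when $k=1$}
\label{figLayout}
\end{figure}

We can now turn any sequence of $k^2$ tiles into a $1324$-avoider.

\begin{prop}\label{propTiles}
$\gr(\av(1324)) \geqslant T^{1/\ell}$.
\end{prop}

\begin{proof}
\emph{Construction.}
Choose tiles $(\beta_{j,i},x_{j,i},y_{j,i})$ for $1\leqslant i,j\leqslant k$, in any of the $T^{k^2}$ possible ways.
For $1\leqslant j\leqslant k$, let $\beta_j$ be the skew sum of $\beta_{j,1},\ldots,\beta_{j,k}$, and let
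\[
X_j=\A^{a+1}x_{j,1}\cdots x_{j,k},
\qquad
Y_j=y_{j,1}\cdots y_{j,k}\,\A^{a+1}.
\]
For the two ends of the staircase, use the fixed words $X_0=\A^{a+1}(\A^a\B^b)^k$ and $Y_{k+1}=(\A^a\B^b)^k\A^{a+1}$.
Label the columns of a square grid with $X_0X_1\cdots X_k$ and its rows with $Y_1\cdots Y_kY_{k+1}$.
Fill the grid as follows (see Figure~\ref{figLayout}).
\begin{itemize}
\item For $1\leqslant j\leqslant k$, place a blue copy of $\beta_j$ in the $\C$-columns of $X_j$ and the $\C$-rows of $Y_j$.
\item For $0\leqslant j\leqslant k$, the $\A$- and $\B$-columns of $X_j$ and the $\A$- and $\B$-rows of $Y_{j+1}$ form a grid labelled as in Proposition~\ref{propRed}.
Place in it, in red, the $132$-avoider $\rho_j$ constructed there.
\end{itemize}
Each row and each column receives one point, so the result is a permutation $\sigma$.
Its length is
\[
n_k \;=\; k^2\ell+k(a+b)+(k+1)(a+1).
\]

\emph{Avoidance.}
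The permutation $\sigma$ has three properties.
\begin{enumerate}
\item[(i)] The red points avoid $132$, the blue points avoid $213$, and no $\A$-point has a red point to its south-west.
This is because the red points form the skew sum of the $\rho_j$, and the blue points form the skew sum of the $\beta_j$.
\item[(ii)] No red point is north-east of a blue point.
For a point of $\rho_j$ to lie to the right of a point of $\beta_i$ we need $j\geqslant i$, and for it to lie above we need $j+1\leqslant i$.
\item[(iii)] No $\B$-point lies horizontally or vertically between the two points of an increasing blue pair.
Such a pair belongs to one component of one $\beta_{j,i}$.
Its columns therefore lie in one group of $x_{j,i}$ and its rows in one group of $y_{j,i}$, and these words are admissible.
\end{enumerate}
Suppose that points $P,Q,R,S$, from left to right, form a $1324$ in $\sigma$.
Then $Q$ and $R$ are both north-east of $P$ and south-west of $S$.
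If $Q$ and $R$ are both red, then $P$ is red by~(ii), and $PQR$ is a red $132$.
If they are both blue, then $S$ is blue by~(ii), and $QRS$ is a blue $213$.
Both cases contradict~(i).

So one of $Q$ and $R$ is red and the other is blue.
By~(ii), $P$ is red and $S$ is blue, and by~(i) the red one of $Q$ and $R$ is a $\B$-point.
If it is $R$, then it lies horizontally between the blue points $Q$ and $S$.
If it is $Q$, then it lies vertically between the blue points $R$ and $S$.
Both cases contradict~(iii), so $\sigma$ avoids $1324$.

\emph{Recovery.}
The lengths of the words $X_j$ and $Y_j$ do not depend on the choice of tiles, so $\sigma$ determines which points belong to each $\beta_j$ and each $\rho_j$.
The $\A$-points are the left-to-right minima of the cells $\rho_j$, so $\sigma$ determines the label of every row and column.
Removing the padding and cutting the words into pieces of length $\ell$ recovers each $x_{j,i}$ and $y_{j,i}$.
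Taking the blue points $c$ at a time from the left recovers each $\beta_{j,i}$.

Hence $S_{n_k}(1324)\geqslant T^{k^2}$.
Take $n_k$th roots and let $k\to\infty$, noting that $k^2/n_k\to1/\ell$.
\end{proof}

\section{Counting the tiles}\label{secCount}

It remains to evaluate $T$.
This is easy because the number of admissible words is the same for every $\beta$.

\begin{prop}\label{propCount}
$\displaystyle T(a,b,c,d) \;=\; \frac{d}{2c-d}\binom{2c-d}{c}\binom{b+d}{d}^{2}\binom{a+b+c}{a}^{2}$.
\end{prop}

\begin{proof}
In a $213$-avoider, every entry before the minimum exceeds every entry after it.
So each component of a $213$-avoider consists of its minimum followed by a possibly empty $213$-avoider.
Conversely, placing a new minimum in front of any $213$-avoider gives a $213$-avoider with one component.
Thus an avoider is a sequence of components, and a component is a point followed by an avoider.
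This is the recursion for plane forests and plane trees.
So the choices for $\beta$ correspond to plane forests with $c$ vertices and $d$ trees, of which there are $\frac{d}{2c-d}\binom{2c-d}{c}$ (see~\cite{FS}, Example~III.8).

Given $\beta$, an admissible word is obtained, in exactly one way, by first shuffling the $b$ letters $\B$ with the $d$ unbroken groups, and then inserting the $a$ letters $\A$ anywhere.
So there are $\binom{b+d}{d}\binom{a+b+c}{a}$ choices for each of $x$ and $y$.
\end{proof}

\begin{restated}
$\gr(\av(1324)) \geqslant (27/2)^{8/9} > 10$. In particular, $\gr(\av(1324))>9.81$.
\end{restated}

\begin{proof}
Take $(a,b,c,d)=(3m,2m,4m,2m)$, so that $\ell=9m$ and
\[
T \;=\; \frac13\binom{6m}{2m}\binom{4m}{2m}^{2}\binom{9m}{3m}^{2}.
\]
By Stirling's formula, $\binom{2s}{s}^{1/s}\to4$ and $\binom{3s}{s}^{1/s}\to27/4$ as $s\to\infty$. Hence
\[
\lim_{m\to\infty}T^{1/m} \;=\; \Big(\frac{27}{4}\Big)^{2}\cdot4^4\cdot\Big(\frac{27}{4}\Big)^{6} \;=\; \Big(\frac{27}{2}\Big)^{8}.
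\]
Proposition~\ref{propTiles} holds for every $m$, so $\gr(\av(1324))\geqslant(27/2)^{8/9}$.
Finally, $(27/2)^2>180$ and $180^4=1\,049\,760\,000>10^9$.
\end{proof}

These proportions were chosen to keep the arithmetic simple, and they give about $10.11$.
Taking $(a,b,c,d)=(7m,5m,10m,6m)$ instead gives
\[
\gr(\av(1324)) \;\geqslant\;
\left(\frac{14^{14}}{10^{10}\,4^{4}}\right)^{1/22}
\left(\frac{11^{11}}{5^{5}\,6^{6}}\cdot\frac{22^{22}}{7^{7}\,15^{15}}\right)^{1/11}
\;>\;10.18,
\]
so the same argument also implies the bound $81/8$ of~\cite{BBEP}.
It does not reach $10.271$.

Admissibility is stronger than avoidance requires.
A $\B$-point inside a group is harmless unless some red point to its south-west is placed so as to complete a $1324$.
However, that depends on the red cell, which we build only after the words have been chosen.

\begin{question}
Is there a weaker rule for the words that still allows the red cells to be built afterwards, and that improves on the bound in~\cite{Norton}?
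\end{question}

\end{document}
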